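\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mob}{mob}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

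\title[Toric height zeta functions by partial fractions]
{Toric height zeta functions by partial fractions
and cyclic normal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of O'Desky's exact formula for the height zeta
function of integral points on a simplicial projective toric variety.
A Fourier series on the regulator torus and a partial fraction identity
replace adelic Poisson summation and the multidimensional residue theorem.
We also count cyclic normal polynomials of bounded root height by an
independent lattice point argument. The original statements need two
corrections: one to the treatment of multiple poles in the formula,
and one to the leading constant in the count.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a projective toric variety over $\QQ$ with torus $T$ and
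simplicial fan $\Sigma$. Fix a $T$-stable divisor $D$ and an integral
model $U$ of $Y-D$. The object of study is the series
\[
 Z(s)=\sum_{\substack{t\in T(\QQ)\\ \text{$D$-integral}}}H(t,s)^{-1},
 \qquad s\in\Pic(Y)\otimes\CC,
\]
where $H$ is the toric height.

For $D=0$, Batyrev and Tschinkel \cite{BT95,BT98} found the leading
singularity of $Z$ by Poisson summation for $T(\QQ)\subset T(\AA)$.
Asymptotics for integral points are studied in \cite{CLT,Wilsch,Santens}.
O'Desky \cite{OD} obtained an exact formula for $Z$. His proof, the only
one we know of, also begins with adelic Poisson summation. It evaluates
the integral over the continuous spectrum by the residue theorem of a
companion paper \cite{ODres}, after establishing decay estimates for all
the partial residues. The normalizing constant is then recovered by
letting $s$ tend to infinity. We prove the formula without these steps.

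\begin{theorem}[{cf.\ \cite[Theorem 1]{OD}}]\label{thm:zeta}
Suppose that every flag is compatible with each of the cones $\sigma_\tau$,
$\tau\in\Sigma_D$. Then
\begin{equation}\label{eq:main}
 Z(s)=\frac{|\mu|}{|C||R|P}
 \sum_{\xi\in R^\vee}\sum_{\psi\in C^\vee}\sum_{\tau\in\Sigma_D}
 \sum_{\gamma\in Z_{\sigma_\tau}}
 L(s+2\pi i m_{\gamma\xi},(\xi\psi)^{-1},-\tau^\circ,D)\,
 R_\gamma(s+2\pi i m_\xi)
\end{equation}
at every $s$ where both sides converge absolutely. They do so whenever
all coordinates of $s$ have large real part. With the measures of
\S\ref{sec:tori} we have $P=1$.
\end{theorem}

The notation is that of \cite{OD}, and is defined in full below:
\begin{itemize}
\item[--] $\mu$, $R$ and $C$ are the torsion units, the regulator group and
 the class group, and $m_\xi$ is the frequency of the character $\xi$
 (\S\ref{sec:ideals});
\item[--] $\Sigma_D$ is a fan, $\sigma_\tau$ is a cone of full dimension
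 containing $\tau$, and $L$ is a Dirichlet series over the integral ideals
 whose logarithm lies in $-\tau^\circ$ (\S\ref{sec:ideals});
\item[--] a flag $\gamma$ has a terminal point
 $m_{\gamma\xi}=m_\gamma(s+2\pi i m_\xi)$ and a rational residual function
 $R_\gamma$ (\S\ref{sec:partial});
\item[--] $Z_\sigma$ is the set of flags that are stable for $\sigma$, where
 stability and compatibility are sign conditions on minors
 (\S\ref{sec:flags});
\item[--] $P=\int_{\ft_0^\vee}\sum_{\gamma\in Z_{\sigma_1}}
 R_\gamma(s_{AC}+2\pi i m)\,dm$, where $s_{AC}=(1,\dots,1)$ and $\sigma_1$
 is any one of the cones $\sigma_\tau$.
\end{itemize}

One convention has to be corrected. We always take the sum over $\gamma$
first, ideal by ideal. At parameters where poles collide, we extend this
\emph{whole sum} by continuity; see \eqref{eq:convention}. In \cite{OD} the
limit is applied to the functions $R_\gamma$ alone. The two readings agree
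at simple poles. At multiple poles the second can lose logarithmic terms,
and the identity is then false (Example~\ref{ex:double}).

The proof runs as follows. Translating the archimedean factor of the height
makes $Z(s)$ the value at the origin of a function on the compact torus $R$.
Its Fourier coefficients are sums, over principal ideals, of integrals of a
piecewise exponential function over affine subspaces. Partial fractions
evaluate these integrals. This already gives an exact formula with no
compatibility hypothesis (Remark~\ref{rem:general}). That hypothesis is
needed only to index the terms by stable flags.

The ingredients have a history. Fourier expansion along the units goes back
to Hecke \cite{Hecke}. Partial fractions for hyperplane arrangements
underlie the Jeffrey--Kirwan residue \cite{JK,BV}, and
Proposition~\ref{prop:slice} is a form of Brion's vertex formula
\cite{Brion}. Lemma~\ref{lem:decay} follows
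\cite[Prop.~2.3.2]{BT95}. Lemma~\ref{lem:stable} uses the lexicographic
rule of the simplex method \cite{DOW}; flags are selected in a related way
in \cite{SV}. We prove what we need from each of these.

\subsection{Cyclic normal polynomials}

The root height of $X^n+a_1X^{n-1}+\dots+a_n$ is $\max_k|a_k|^{1/k}$.
Let $N(C_n,H)$ count the monic irreducible polynomials in $\ZZ[X]$ of
degree $n$ that have Galois group $C_n$, root height less than $H$, and
$\QQ$-linearly independent roots. In \cite{OD} this number is studied by
applying Theorem~\ref{thm:zeta} to a quotient of projective space. It can
be estimated directly.

\begin{theorem}\label{thm:poly}
For $n\ge5$ we have $N(C_n,H)=c_nH^n(1+o(1))$ as $H\to\infty$, where
\[
 c_n=\frac1n\sum_K\frac{V_K}{\sqrt{|d_K|}}
 =\frac1{2n\phi(n)}\sum_{d\mid n}\mob(n/d)
 \bigl((V_++V_-)\cE_d^0+(V_+-V_-)\cE_d^1\bigr).
\]
\end{theorem}

Here $\phi$ and $\mob$ are the functions of Euler and M\"obius, and:
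\begin{itemize}
\item[--] $K\subset\CC$ runs over the cyclic fields of degree $n$, and $d_K$
 is the discriminant;
\item[--] $V_K$ is the volume of $\{x\in K\otimes\RR:\hgt(x)<1\}$, where
 $\hgt(x)$ is the root height of the characteristic polynomial of $x$, and
 we use Lebesgue measure on $\RR$ and twice Lebesgue measure on $\CC$;
\item[--] $V_+$ and $V_-$ are these volumes for $\RR^n$ and $\CC^{n/2}$,
 with $V_-=V_+$ if $n$ is odd;
\item[--] $\cE_d^\delta=\prod_p\sum_\chi\chi(-1)^\delta w(\chi)$, where
 $\chi$ runs over the primitive Dirichlet characters with $\chi^d=1$ whose
 conductor $\mathfrak f(\chi)$ is a power of $p$ (possibly $1$), and
 $w(\chi)=\prod_{j=1}^n\mathfrak f(\chi^j)^{-1/2}$.
\end{itemize}

This is \cite[Theorem 2]{OD} with a different constant. We do not prove the
constant printed there: \S\ref{sec:five} shows that it is incorrect for
$n=5$.

\subsubsection{Summing over fields}

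The idea of adding up lattice point counts over $K$ is sketched in
\cite[\S1.1.1]{OD}, where it is credited to Bhargava. It is also a standard
way to count points of fixed degree; see \cite{Widmer}. The sketch does not
supply the uniformity in $K$ needed to exchange the sum and the limit. We
observe that linear independence of the roots supplies it
(Lemma~\ref{lem:field}). Unlike the proof in \cite{OD}, ours uses the
Kronecker--Weber theorem. It needs no $L$-functions or sieve.

\subsubsection*{Notation}

We put $\ee(x)=\exp(2\pi ix)$. For a cone $\rho$, the set of primitive
generators is $\rho(1)$ and the relative interior is $\rho^\circ$. The set
of all generators of a fan $\Sigma$ is $\Sigma(1)$. We write $\cone(X)$ for
the closed cone spanned by $X$.

\section{Heights and ideals on a torus}

\subsection{Preliminaries on tori}\label{sec:tori}

Let $E$ be the splitting field of $T$, with Galois group $\Gamma$. Let
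$N_E$ be the cocharacter lattice and $\ft_E=N_E\otimes\RR$. Extend each
absolute value $|\cdot|_v$ of $\QQ$ to $E$, and let $\Gamma_\infty$ be the
decomposition group at infinity. Put
\[
 \ft=\ft_E^\Gamma,\qquad \ft_\infty=\ft_E^{\Gamma_\infty},\qquad
 r=\dim\ft,\qquad r_\infty=\dim\ft_\infty .
\]
Write $\bar y\in\ft$ for the $\Gamma$-average of $y\in\ft_E$. Then
$\ft_\infty=\ft\oplus\ft_0$ with $\ft_0=\{z\in\ft_\infty:\bar z=0\}$.
Linear forms on $\ft$ are extended by $m(y)=m(\bar y)$, and those on
$\ft_0$ are extended by zero on $\ft$.

Normalize $dx$ on $\ft$ and $dy$ on $\ft_\infty$ so that $N=N_E\cap\ft$ and
$N_\infty=N_E\cap\ft_\infty$ have covolume one. Determinants are taken with
respect to these lattices. Define $dz$ on $\ft_0$ by $dy=dx\,dz$, and give
dual spaces the dual measures.

Define $\ell_v\colon T(\QQ_v)\to\ft_E$ by
$\langle\chi,\ell_v(t)\rangle=-\log|\chi(t)|_v$ for all characters $\chi$
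of $T_E$. Let $\ell=\sum_v\overline{\ell_v}\colon T(\AA)\to\ft$, and let
$T(\AA)^1$ be its kernel. We use two classical facts \cite{Ono59,Ono61}.
\begin{itemize}
\item[(T1)] The kernel of $\ell_v$ is the maximal compact subgroup of
 $T(\QQ_v)$, and the image of $\ell_\infty$ is $\ft_\infty$.
\item[(T2)] $T(\QQ)$ is a discrete cocompact subgroup of $T(\AA)^1$.
\end{itemize}

\subsection{Fans and heights}

Intersecting the cones of $\Sigma$ with $\ft$ and with $\ft_\infty$ gives
complete fans $\Sigma_\Gamma$ and $\Sigma_\infty$. They are simplicial,
because the invariant part of a simplicial cone $\rho$ is spanned by the
sums over those orbits that are contained in $\rho(1)$.

For $s\in(\CC^{\Sigma(1)})^\Gamma$, let $\varphi_s$ be the function on
$\ft_E$ that is linear on each cone and has $\varphi_s(e)=-s_e$. The height
is given by
\[
 H(t,s)^{-1}=\prod_v\exp\varphi_s(\ell_v(t)).
\]
For $a\in\CC^{\Sigma_\infty(1)}$, define $\varphi_a$ on $\ft_\infty$ in the
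same way and put $f_a=\exp\varphi_a$. By restricting $\varphi_s$ we regard
$s$ as such a parameter $a$. A linear form $m$ is identified with the
vector $(m(e))_e$. The space $\Pic(Y)\otimes\CC$ is the quotient of
$(\CC^{\Sigma(1)})^\Gamma$ by $\ft^\vee_\CC$, and we work with any
representative $s$ of a class.

\subsection{Ideals and their characters}\label{sec:ideals}

An adelic point is \emph{$D$-integral} if it lies in $U(\ZZ_p)$ for all $p$.
As in \cite{OD}, fix a compact open subgroup $K_\fin$ of $T(\AA_\fin)$
preserving this condition, and put $K=\ker(\ell_\infty)\times K_\fin$.
The discrete group of \emph{ideals} is $\sQ=T(\AA_\fin)/K_\fin$, and
$\sN\subset\sQ$ is the set of $D$-integral ideals. The ideal $(t)$ of a
point $t\in T(\QQ)$ is called \emph{principal}, and $t$ is a \emph{unit} if
$(t)=1$. For $n\in\sQ$ put
\[
 x_n=-\ell(n)\in\ft,\qquad n^{-s}=\prod_p\exp\varphi_s(\ell_p(n)).
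\]
Directly from the definitions,
\begin{equation}\label{eq:shift}
 n^{-(s+2\pi im)}=n^{-s}\,\ee(m(x_n))\qquad(m\in\ft^\vee_\CC).
\end{equation}

By (T1), $T(\AA)^1/K$ is the group of pairs $(x_n+z,n)$ with $z\in\ft_0$
and $n\in\sQ$. We identify it with $\ft_0\times\sQ$. A rational point $t$
maps to $(z_t,(t))$, where $\ell_\infty(t)=x_{(t)}+z_t$. By (T2), this map
has finite kernel $\mu$ and discrete image, and its cokernel $A$ is compact.

The image of $\ft_0$ in $A$ is open and connected, so it is the identity
component $R$. Hence $R=\ft_0/\Lambda$, where $\Lambda=\{z_t:(t)=1\}$ is a
lattice, of covolume $|R|$. The finite group $C=A/R$ is the group of ideals
modulo principal ideals.

Each $\xi\in R^\vee$ has the form $z\mapsto\ee(m_\xi(z))$, with $m_\xi$ in
the lattice dual to $\Lambda$. Extend $\xi$ to $A$ in any way, and evaluate
characters of $A$ on an ideal $n$ through $(0,n)$. Since $(z_t,(t))$ is
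trivial in $A$,
\begin{equation}\label{eq:xi}
 \xi((t))^{-1}=\ee(m_\xi(z_t)).
\end{equation}
For a character $\chi$ of $A$ and a subset $S\subset\ft$, put
\[
 L(s,\chi,S,D)=\sum_{n\in\sN,\ \ell(n)\in S}\chi(n)\,n^{-s}.
\]
Let $\Sigma_D$ be the smallest subfan of $\Sigma_\Gamma$ whose support
contains $x_n$ for all $n\in\sN$. For each $\tau\in\Sigma_D$, fix an
$r$-dimensional cone $\sigma_\tau\supset\tau$ of $\Sigma_\Gamma$ and an
ordering of its generators.

\subsection{The archimedean Fourier transform}

For $x\in\ft$ consider the integral
\[
 F(x,a)=\int_{\ft_0}f_a(x+z)\,dz .
\]
The function $\varphi_a$ is Lipschitz and positively homogeneous. So the
integral converges absolutely exactly when $a$ lies in the convex open set
\[
 \cA=\{a:\re\varphi_a<0\text{ on }\ft_0\setminus\{0\}\};
\]
for other $a$, the integrand is bounded away from zero on a tube around a
ray. On $\ft\times\cA$ the function $F$ is continuous, and it is
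holomorphic in $a$. For $m\in\ft_0^\vee$ we have
\begin{equation}\label{eq:twist}
 F(x,a+2\pi im)=\int_{\ft_0}f_a(x+z)\,\ee(-m(z))\,dz .
\end{equation}

Let $\cA_+\subset\cA$ be the set where all $\re a_e>0$, and put
$\lambda_e(m)=a_e+2\pi i\,m(e)$. For $a\in\cA_+$ and $m\in\ft_\infty^\vee$,
integration over each maximal cone $\rho$ of $\Sigma_\infty$ gives
\begin{equation}\label{eq:fhat}
 \widehat f_a(m)=\int_{\ft_\infty}f_a(y)\,\ee(-m(y))\,dy
 =\sum_\rho|\det\rho(1)|\prod_{e\in\rho(1)}\lambda_e(m)^{-1}.
\end{equation}

\begin{lemma}\label{lem:decay}
For $a\in\cA_+$, the function $m\mapsto\sup_x|F(x,a+2\pi im)|$ is
integrable on $\ft_0^\vee$ and summable over every lattice in $\ft_0^\vee$.
\end{lemma}

\begin{proof}
We may assume $r_\infty>0$. The function $f_a$ is continuous, and on each
cone its partial derivatives are constant multiples of $f_a$. One
integration by parts therefore gives
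\[
 |\widehat f_a(m)|\ll\frac1{1+|m|}\sum_\rho\prod_{e\in\rho(1)}\frac1{1+|m(e)|}
 \ll\sum_\rho\prod_{e\in\rho(1)}(1+|m(e)|)^{-1-1/r_\infty}.
\]
Call the last expression $g(m)$. It is integrable on $\ft_\infty^\vee$, and
a bounded translation changes it by a bounded factor. By Fourier inversion
on $\ft$, we have $|F(x,a+2\pi im)|\ll\int_{\ft^\vee}g(m+m')\,dm'$
uniformly in $x$. Both claims follow.
\end{proof}

\section{Partial fractions and multiple Dirichlet series}

\subsection{Residual functions from partial fractions}\label{sec:partial}

\begin{definition}
A \emph{basic set} is a set $B$ of $r$ generators of a cone of
$\Sigma_\infty$ whose projection $\bar B$ is a basis of $\ft$. Its
\emph{terminal point} $m_B=m_B(a)\in\ft^\vee_\CC$ is the common zero of the
$\lambda_e$ with $e\in B$. Its \emph{residual function} is
\begin{equation}\label{eq:R}
 R_B(a)=\sum_{\rho(1)\supset B}\frac{|\det\rho(1)|}{|\det\bar B|}
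 \prod_{e\in\rho(1)\setminus B}\lambda_e(m_B)^{-1},
\end{equation}
summed over maximal cones of $\Sigma_\infty$. A \emph{flag} $\gamma$ is an
ordering of a basic set $B$, and we put $m_\gamma=m_B$ and $R_\gamma=R_B$.
\end{definition}

Call $a$ \emph{generic} if $\lambda_e(m_B)\ne0$ for all $B$ and all
$e\notin B$. This excludes finitely many hyperplanes. For generic $a$,
intersecting the hyperplanes $\lambda_e=0$ in order identifies our flags
with the $\Sigma$-convex singular flags of \cite{OD}, and \eqref{eq:R} is
the explicit form of $R_\gamma$ given in \cite[\S3.3]{OD}.

Call $x\in\ft$ \emph{regular} if it lies in no proper subspace spanned by
vectors $\bar e$ with $e\in\Sigma_\infty(1)$. Let $\cB(x)$ be the collection
of basic sets $B$ with $x\in\cone(\bar B)$.

\begin{proposition}\label{prop:slice}
For regular $x$ and generic $a\in\cA$,
\[
 F(x,a)=\sum_{B\in\cB(x)}\ee(m_B(x))\,R_B(a).
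\]
\end{proposition}

\begin{proof}
By analytic continuation we may assume $a\in\cA_+$. Regard the $\lambda_e$
as affine functions on $\ft^\vee_\CC$. Let $I$ be a set of generators of a
cone such that $\bar I$ spans $\ft$. We claim that
\begin{equation}\label{eq:pf}
 \prod_{e\in I}\lambda_e^{-1}
 =\sum_{B\subset I\text{ basic}}\kappa_B\prod_{e\in B}\lambda_e^{-1}
\end{equation}
for some constants $\kappa_B$. If $I$ is not itself basic, choose a basic
set $B\subset I$ and $g\in I\setminus B$, and write
$\bar g=\sum_{e\in B}c_e\bar e$. Then $\lambda_g-\sum c_e\lambda_e$ is the
nonzero constant $\lambda_g(m_B)$. Multiplying the left side of
\eqref{eq:pf} by it gives a combination of the corresponding products for
$I\setminus\{g\}$ and for the sets $I\setminus\{e\}$ with $c_e\ne0$. Each of
these sets still projects to a spanning set, so the claim follows by
induction.

Now clear denominators in \eqref{eq:pf} and evaluate at $m_B$. Only the
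term indexed by $B$ survives, so
$\kappa_B=\prod_{e\in I\setminus B}\lambda_e(m_B)^{-1}$. Substituting in
\eqref{eq:fhat} gives
\[
 \widehat f_a(m)=\sum_BR_B(a)\cdot|\det\bar B|\prod_{e\in B}\lambda_e(m)^{-1}
 \qquad(m\in\ft^\vee).
\]
The left side is the Fourier transform of $F(\cdot,a)$. The factor
multiplying $R_B(a)$ is the Fourier transform of the function equal to
$\ee(m_B(x))$ on $\cone(\bar B)$ and to zero elsewhere. So the asserted
identity holds for almost all $x$. Both of its sides are continuous at
regular points.
\end{proof}

\subsection{Stable flags}\label{sec:flags}

Let $\sigma$ be the cone on an ordered basis $u_1,\dots,u_r$ of a real
vector space. Let $v_1,\dots,v_r$ be another ordered basis, and write
$v_j=\sum_lJ_{jl}u_l$. We need three kinds of minors of $J$:
\begin{itemize}
\item[--] $p_k$ has rows and columns $1,\dots,k$, with $p_0=1$;
\item[--] $q_{kl}$, for $k<l$, has rows $1,\dots,k$ and columns
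 $1,\dots,k-1,l$;
\item[--] $r_{jk}$, for $j\le k$, has rows $1,\dots,k$ except $j$, and
 columns $1,\dots,k-1$.
\end{itemize}
Following \cite{OD,ODres}, call $(v_j)$ \emph{stable} for $\sigma$ if all
$p_k>0$ and all $(-1)^{k-j}r_{jk}\ge0$. Call it \emph{compatible} with
$\sigma$ if it is unstable or all $q_{kl}\le0$. These terms apply to a flag
through its projection to $\ft$, and $Z_\sigma$ is the set of stable flags.
(In \cite{OD} they are attached to the polyhedron
$\Pi_\sigma=\ft^\vee+i\sigma^\vee$.) Put
\[
 x_\varepsilon=u_r+\varepsilon u_{r-1}+\dots+\varepsilon^{r-1}u_1,
\]
where $\varepsilon>0$ is always sufficiently small. This point avoids any
finite set of linear hyperplanes fixed in advance.

\begin{lemma}\label{lem:stable}
A basis $X$ has exactly one stable ordering if $x_\varepsilon\in\cone(X)$,
and none otherwise. If it has a stable compatible ordering, then
$\sigma\subset\cone(X)$.
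\end{lemma}

\begin{proof}
When $p_k\neq0$, expanding determinants along the last column gives
\begin{equation}\label{eq:cramer}
 \sum_{j\le k}\frac{(-1)^{k-j}r_{jk}}{p_k}\,v_j
 =u_k+\sum_{l>k}\frac{q_{kl}}{p_k}\,u_l .
\end{equation}
For a stable compatible ordering this shows successively that
$u_r,\dots,u_1$ lie in $\cone(X)$, which is the second assertion.

Since $r_{kk}=p_{k-1}$, it also shows that a stable ordering satisfies, for
every $k$,
\begin{equation}\label{eq:S}
 u_k\in\RR_{\ge0}v_1+\dots+\RR_{\ge0}v_{k-1}+\RR_{>0}v_k
 +\operatorname{span}(u_{k+1},\dots,u_r).
\end{equation}
Conversely, \eqref{eq:S} says that $MJ$ is upper unitriangular for some
nonnegative lower triangular matrix $M$ with positive diagonal. Then all
$p_k>0$, and the entries of $M$ must be the coefficients on the left of
\eqref{eq:cramer}. So \eqref{eq:S} is equivalent to stability.

We count stable orderings by induction on $r$, the case $r=0$ being trivial.
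Write $x_\varepsilon=u_r+\varepsilon x'$, with $u_r=\sum_{v\in X}c_vv$ and
$x'=\sum_{v\in X}b_vv$. If some $c_v<0$, then no ordering is stable and
$x_\varepsilon\notin\cone(X)$. Suppose all $c_v\ge0$. By \eqref{eq:S}, a
stable ordering consists of a last vector $g$ with $c_g>0$ and a stable
ordering of $X\setminus\{g\}$ modulo $u_r$. We have
\[
 x'\equiv\sum_{v\ne g}\bigl(b_v-c_vb_g/c_g\bigr)v\pmod{\RR u_r},
\]
and none of these coefficients vanishes, because $\varepsilon$ is small. By
induction, $g$ contributes one ordering if they are all positive, and none
otherwise. Positivity means that $b_v>0$ whenever $c_v=0$, and that $g$
minimizes $b_v/c_v$ among the $v$ with $c_v>0$. The first condition is
equivalent to $x_\varepsilon\in\cone(X)$. The second holds for exactly one
$g$.
\end{proof}

In particular a stable ordering is unique, as expected in
\cite[Remark~3]{ODres}.

\begin{proposition}\label{prop:flags}
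Suppose every flag is compatible with $\sigma\subset\ft$, and let
$x\in\sigma$ be regular. Then forgetting the order is a bijection
$Z_\sigma\to\cB(x)$.
\end{proposition}

\begin{proof}
The point $x_\varepsilon$ is regular. Lemma~\ref{lem:stable} identifies
$Z_\sigma$ with $\cB(x_\varepsilon)$ and shows that
$\cB(x_\varepsilon)\subset\cB(x)$. We must prove equality.

The fan $\Sigma_\infty$ cuts $x+\ft_0$ into a complex of polyhedra
containing no lines. If a cone $\rho$ meets $x+\ft_0$, then $x$ is interior
to $\bar\rho$ by regularity, so the slice has dimension $\dim\rho-r$. The
vertices are thus indexed by $\cB(x)$. The same applies to $x_\varepsilon$,
so $\cB(x_\varepsilon)$ is nonempty.

Any two vertices are joined by a path of bounded edges. Indeed, this is true
within one polyhedron containing no lines, two cells that meet share a
vertex, and $x+\ft_0$ is connected. It therefore suffices to show that if
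one end of a bounded edge lies in $\cB(x_\varepsilon)$, so does the other.

Let the edge be the slice of $\rho$. Boundedness gives $\rho\cap\ft_0=0$,
and the given end shows $x_\varepsilon\in\bar\rho$. Hence the slice of
$\rho$ over $x_\varepsilon$ is also a segment. Its ends are two subsets of
$\rho(1)$ that belong to $\cB(x_\varepsilon)\subset\cB(x)$. They must
therefore index the two ends of the original edge.
\end{proof}

\subsection{Proof of the theorem on height zeta functions}

Let $\sigma$ be one of the cones $\sigma_\tau$, and put
\[
 W_\sigma(x,a)=\sum_{\gamma\in Z_\sigma}\ee\bigl(m_\gamma(a)(x)\bigr)R_\gamma(a).
\]
Propositions~\ref{prop:slice} and~\ref{prop:flags}, with continuity in $x$,
give
\begin{equation}\label{eq:WF}
 W_\sigma(x,a)=F(x,a)\qquad(x\in\sigma)
\end{equation}
for generic $a\in\cA$. So $W_\sigma(x,\cdot)$ extends holomorphically to
$\cA$, and \eqref{eq:WF} holds there. For generic $a=s+2\pi im_\xi$,
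equation \eqref{eq:shift} shows that the sum over $\gamma$ in
\eqref{eq:main} is
\begin{equation}\label{eq:convention}
 \sum_{n\in\sN,\ x_n\in\tau^\circ}(\xi\psi)^{-1}(n)\,n^{-s}\,
 W_{\sigma_\tau}(x_n,a).
\end{equation}
For nongeneric $a$, this expression is what we mean by that sum. Likewise
the integrand of $P$ is $W_{\sigma_1}(0,s_{AC}+2\pi im)$.

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By \eqref{eq:WF}, \eqref{eq:twist}, Lemma~\ref{lem:decay} and Fourier
inversion on $\ft_0$,
\[
 P=\int_{\ft_0^\vee}F(0,s_{AC}+2\pi im)\,dm=f_{s_{AC}}(0)=1 .
\]

Suppose $Z(s)$ converges absolutely. Choose a generator $t_n$ of each
principal ideal $n\in\sN$. For $z\in\ft_0$ put
\[
 \Theta(z)=\sum_{t\text{ $D$-integral}}(t)^{-s}f_s(\ell_\infty(t)+z)
 =|\mu|\sum_{\substack{n\in\sN\\\text{principal}}}n^{-s}
 \sum_{\nu\in\Lambda}f_s(x_n+z_{t_n}+\nu+z).
\]
As $\varphi_s$ is Lipschitz, the series converges absolutely and locally
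uniformly. Thus $\Theta$ is a continuous function on $R=\ft_0/\Lambda$, and
$\Theta(0)=Z(s)$. Unfolding the sum over $\Lambda$ and using \eqref{eq:xi}
and \eqref{eq:twist}, we obtain its Fourier coefficients:
\begin{equation}\label{eq:coef}
 \frac1{|R|}\int_R\Theta(z)\,\ee(-m_\xi(z))\,dz
 =\frac{|\mu|}{|R|}\sum_{\substack{n\in\sN\\\text{principal}}}
 \xi(n)^{-1}n^{-s}F(x_n,s+2\pi im_\xi).
\end{equation}
The unfolded integrals converge absolutely, so $s\in\cA$ unless the sum is
empty.

Detect principal ideals by $|C|^{-1}\sum_\psi\psi(n)^{-1}$, and sort the
ideals by the cone $\tau$ with $x_n\in\tau^\circ$. By \eqref{eq:WF} and
\eqref{eq:convention}, the coefficient \eqref{eq:coef} is then the
$\xi$-term of \eqref{eq:main}. A continuous function on a torus equals its
Fourier series whenever that series converges absolutely. Evaluating at
$z=0$ proves \eqref{eq:main}.

Finally, let $\kappa=\min_e\re s_e$ be large. The map $\ell_p$ takes values
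in $\frac{\log p}{[E:\QQ]}N_E$, and $K_\fin$ has finite index in
$\prod_p\ker\ell_p$. Hence, for some $c>0$ independent of $s$,
\[
 \sum_{n\in\sQ}|n^{-s}|\ll\prod_p\sum_{\nu\in N_E}p^{-c\kappa|\nu|}<\infty .
\]
Since $f_s$ decays exponentially, $\sum_{\nu\in\Lambda}|f_s(y+\nu)|$ is
bounded in $y$. So $Z(s)$ converges absolutely. The right side of
\eqref{eq:main} does too, by \eqref{eq:WF} and Lemma~\ref{lem:decay}.
\end{proof}

\begin{remark}
The quotient $R_\gamma/(|R|P)$ is unchanged if all the $R_\gamma$ are
rescaled, or if the measure on $\ft_0$ is rescaled and its dual adjusted.
So \eqref{eq:main} does not depend on our choice of measures.
\end{remark}

\begin{remark}[no compatibility hypothesis]\label{rem:general}
Replace $\Sigma_\Gamma$ by the fan cut out by all hyperplanes spanned by
vectors $\bar e$. On the interior of each maximal cone $\sigma$, the set
$\cB(x)$ is constant; use it in place of $Z_\sigma$. Then \eqref{eq:WF}
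follows from Proposition~\ref{prop:slice} alone. With these changes
\eqref{eq:main} holds for all $Y$ and $D$, and \S\ref{sec:flags} is not
needed.
\end{remark}

\begin{example}[a double pole]\label{ex:double}
Let $E$ be real quadratic, let
$T=\operatorname{Res}_{E/\QQ}\mathbb G_m\subset\mathbb P^2$, and let $D=0$.
The generators are $e_1,e_2$, which $\Gamma$ exchanges, and $e_0=-e_1-e_2$.
Here $r=1$, so compatibility is automatic. On the ray $\sigma$ of points
$b\bar e_1$ with $b\ge0$, the stable flags are $e_1$ and $e_2$. We find
\[
 R_{e_1}(a)=\frac2{a_2-a_1}+\frac2{a_0+2a_1},\qquad
 R_{e_2}(a)=\frac2{a_1-a_2}+\frac2{a_0+2a_2}.
\]
Take $s$ real and large. The parameter $s+2\pi im_\xi$ is generic unless
$\xi=1$, when $a_1=a_2=s_1$. In that case
\[
 W_\sigma(b\bar e_1,s)
 =\lim_{a\to s}\sum_{j=1}^2\exp(-a_jb)R_{e_j}(a)
 =\exp(-s_1b)\Bigl(2b+\frac4{s_0+2s_1}\Bigr).
\]
Taking the limit of $R_{e_1}+R_{e_2}$ alone, as in \cite[\S3.3]{OD}, omits
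the term $2b$. After summation over $\psi$, the omitted terms are all
nonnegative, and the one for the ideal $(1/2)$ is positive. So
\eqref{eq:main} fails under that reading.
\end{example}

\section{Cyclic polynomials of bounded root height}

This section does not use Theorem~\ref{thm:zeta}. From now on $n$ is the
degree and $K\subset\CC$ is a cyclic field of degree $n$.

\subsection{Counting in one field}

An element of $K$ is \emph{normal} if its conjugates form a $\QQ$-basis. Let
$N_K(H)$ be the number of normal $x\in O_K$ with $\hgt(x)<H$. With our
measure, $O_K$ has covolume $\sqrt{|d_K|}$ in $K\otimes\RR$.

\begin{lemma}\label{lem:field}
For fixed $K$ we have $N_K(H)/H^n\to V_K/\sqrt{|d_K|}$. Moreover
$N_K(H)\ll_nH^n/\sqrt{|d_K|}$, uniformly in $K$ and in $H>0$.
\end{lemma}

\begin{proof}
Let $\|x\|$ be the maximum norm on $K\otimes\RR$. If $\hgt(x)<H$ then
$\|x\|<2H$, since $\sum_k|a_k||X|^{-k}<1$ for $|X|\ge2H$.

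Let $\Delta(x)$ be the determinant of the conjugates of $x$ in a basis of
$K$. It is a homogeneous polynomial, and it is nonzero by the normal basis
theorem. Then $N_K(H)=\#(O_K\cap H\Omega)$, where
\[
 \Omega=\{x\in K\otimes\RR:\hgt(x)<1,\ \Delta(x)\ne0\}.
\]
This set is bounded and has volume $V_K$. Its boundary lies in finitely many
algebraic hypersurfaces, so it is Jordan measurable. The limit follows.

For the bound we may assume that some $x$ is counted. Its conjugates are $n$
independent vectors of $O_K$, each of norm less than $2H$. The
parallelepiped they span contains a fundamental domain $\mathcal F$ for
$O_K$, and lies in the ball of radius $2nH$. The translates of $\mathcal F$
by the counted points are disjoint and lie in the ball of radius $(2n+2)H$.
Comparing volumes gives $N_K(H)\sqrt{|d_K|}\ll_nH^n$.
\end{proof}

\subsection{Proof of the theorem on polynomials}

We use the Kronecker--Weber theorem and the conductor--discriminant formula
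\cite[Theorems 14.1 and 3.11]{Wash} in the following form. The primitive
Dirichlet characters $\chi$ of order $n$ correspond $\phi(n)$-to-one to the
fields $K$. Under this correspondence $|d_K|^{-1/2}=w(\chi)$, and $K$ is
real exactly when $\chi(-1)=1$.

Both $w(\chi)$ and $\chi(-1)$ are multiplicative over the prime components
of $\chi$. For each $p$, at most $2n$ characters of $p$-power conductor
satisfy $\chi^n=1$. A nontrivial one has $\chi^j\ne1$ for at least $n/2$
values of $j\le n$, so $w(\chi)\le p^{-n/4}$. Since $n\ge5$, the products
$\cE_d^\delta$ converge absolutely, and $\sum_K|d_K|^{-1/2}<\infty$.

Each polynomial being counted splits in exactly one $K$, and its roots are
$n$ normal elements of $O_K$. Conversely, a normal element generates $K$.
Lemma~\ref{lem:field} and dominated convergence give
\[
 \frac{N(C_n,H)}{H^n}=\frac1n\sum_K\frac{N_K(H)}{H^n}
 \longrightarrow\frac1n\sum_K\frac{V_K}{\sqrt{|d_K|}}>0 .
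\]
For the second expression for $c_n$, write
$2V_K=(V_++V_-)+\chi(-1)(V_+-V_-)$. Then apply M\"obius inversion to the
order of $\chi$, using
$\cE_d^\delta=\sum_{\chi^d=1}\chi(-1)^\delta w(\chi)$. \qed

\subsection{The constant in degree five}\label{sec:five}

We show that $c_5<1/3$, while the constant in \cite[Theorem 2]{OD} exceeds
$1/2$. Theorem~\ref{thm:poly} gives
\[
 c_5=\frac{V_+}{20}\Bigl(\bigl(1+4\cdot5^{-4}\bigr)
 \prod_{p\equiv1\ (5)}\bigl(1+4p^{-2}\bigr)-1\Bigr).
\]
If $x\in\RR^5$ has $\hgt(x)<1$, then $\sum x_j^2=a_1^2-2a_2<3$. So
$V_+\le\frac{8\pi^2}{15}3^{5/2}<83$. The primes in the product have the form
$10k+1$, so the bracket is at most $\exp(4/625+4\zeta(2)/100)-1<0.08$.
Hence $c_5<1/3$.

The constant of \cite{OD}, in the notation used there, is
\[
 c'=\frac1{20}\cdot\frac{|\mu|\,|C\cap\ker\gamma^*|}{|C||R|P}\,
 \kappa_0(\kappa_1+\kappa_5).
\]
The torus is $\mathcal G/C_5$ at maximal level, where
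$\mathcal G=\mathbb G_m\times
\operatorname{Res}_{\QQ(\zeta_5)/\QQ}\mathbb G_m$. Its cocharacter lattice
is $\ZZ^5+\ZZ\cdot\frac15(0,1,2,3,4)$, and complex conjugation reverses the
last four coordinates. So $N_\infty$ has the basis
\[
 e_1=(1,0,0,0,0),\qquad g_1=(0,1,0,0,1),\qquad g_2=(0,0,1,1,0),
\]
and $N$ has the basis $e_1,g_1+g_2$. The fan $\Sigma_\infty$ is that of
$\mathbb P^3$, with fourth generator $e_0=-e_1-g_1-g_2$. Put
$\eta=(1+\sqrt5)/2$. We bound the factors in turn.
\begin{itemize}
\item[--] The points $(\pm1,\pm1)$ give $|\mu|\ge4$.
\item[--] The factor $|C\cap\ker\gamma^*|$ counts the class group characters
 that become trivial on $\mathcal G(\AA)$. It equals $|C|$, because
 $\QQ(\zeta_5)$ has class number one.
\item[--] The unit $(1,\eta)$ has logarithm $\pm(g_1-g_2)\log\eta$, so
 $|R|P\le2\log\eta$.
\item[--] $\kappa_0$ is the residue of $\zeta_{\QQ(\zeta_5)}$ times Euler
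 factors that are at least $1$. So
 $\kappa_0\ge4\pi^2\cdot2\log\eta/(10\sqrt{125})$.
\item[--] The cone $\sigma_{(5)}=\cone(e_0,e_1)$ lies in two maximal cones
 of $\Sigma_\infty$, and all the lattice indices are $1$. So
 $\kappa_5=2(4/10)^{-3/2}$. Also $\kappa_1\ge0$.
\end{itemize}
Together these give
\[
 c'\ge\frac4{20}\cdot\frac{4\pi^2}{10\sqrt{125}}\cdot
 2\Bigl(\frac52\Bigr)^{3/2}>0.55>c_5 .
\]

\end{document}
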